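\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
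\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\title{\textsc{Little discs and the moduli of vertex models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every vertex model on $\Z^n$, we prove that the cochains of the translation group with coefficients in local observables form an $\E_n$-algebra, as conjectured by Kontsevich. This holds for any translation equivariant prefactorization algebra defined at large scale, with no local constancy assumption. Our main theorem is that, in characteristic zero, this $\E_n$-algebra controls the formal neighbourhood of the model in a moduli space of all vertex models, whose paths are topological interfaces. As an application in $2d$, we construct current--current deformations of arbitrary vertex models which preserve an abelian symmetry to all orders.
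\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Observables of a vertex model}

A \emph{vertex model} on $\Lambda=\Z^n$ has finitely many states on each edge and a Boltzmann weight $R$, which is a function of the states on the $2n$ edges at a site. The six-vertex model, Wang tilings and translation invariant tensor networks are examples. An observable located in a finite region $U$ is a function of the states on the edges leaving $U$. Observables in disjoint regions $U_1,\dots,U_l\subset V$ can be multiplied: one places $R$ at the remaining sites of $V$ and sums over the inner edges. This defines a prefactorization algebra $F_R$ in the sense of Costello--Gwilliam \cite{CG}.

Translations $\tau_\lambda$ act on the space $A=\colim_UF_R(U)$ of all local observables. The cochain complex
\[
C^\bullet(\Lambda,A)=\big(A\longrightarrow A^{\oplus n}\longrightarrow\cdots\longrightarrow A^{\oplus n}\longrightarrow A\big)
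\]
is a de Rham complex with the finite differences $\tau_{e_i}-1$ in place of derivatives. Its cohomology consists of topological observables in degree $0$, of conserved currents in degree $n-1$, and of the coinvariants $A_\Lambda$ (densities modulo total derivatives) in degree $n$.

Calaque--Carmona \cite{CC} proved that a \emph{locally constant} prefactorization algebra defined only on large discs is an $\E_n$-algebra. This extends a theorem of Lurie \cite{HA} to discrete models; see \cite{ES,ACP} for related localization theorems. A typical vertex model is far from locally constant when $n\geq2$, since the number of boundary states grows exponentially with the perimeter. Kontsevich conjectured that $C^\bullet(\Lambda,A)$ is nevertheless an $\E_n$-algebra. This is the lattice counterpart of his proposal on local fields in \cite[\S5]{Ko}.

The conjecture has circulated through lectures of Calaque on factorization algebras and lattice models \cite{Ca13,Ca18}, and the wording above is ours. In 2018 Calaque announced a proof, as work in progress with Lejay \cite{Ca18}. We know of no written account of that work, so we cannot compare it with the proof given here.

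\subsection*{Deformations}

The reason to want such a structure is deformation theory. If $K$ is an $\E_n$-algebra, then $K[n-1]$ is a homotopy Lie algebra, and so defines a formal moduli problem. For $K=C^\bullet(\Lambda,A)$ its tangent space is $A_\Lambda$, which is the space of local perturbations of the model. One would like to know that it really is the moduli problem of vertex models near $R$.

The obvious candidate, in which one varies $R$ modulo changes of basis, is finite dimensional and gives the wrong answer. A perturbation supported on a large box becomes a vertex model only after adding states. Models with different numbers of states must therefore be compared, and so must the comparisons themselves, up to level $n$. Moreover, beyond first order one meets products of overlapping perturbations, which a prefactorization algebra does not provide.

We use the following moduli space $\cM$. Its points are all vertex models. A $p$-simplex is a local rule that turns every colouring of $\Lambda$ by $p+1$ colours into an inhomogeneous model, in such a way that recolouring one site does not change the state sum over a box around it. Thus a path is an interface between two models which can be freely moved, created and destroyed. The definition involves only identities between finite state sums.

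\subsection*{Main results and organization of the paper}

Section \ref{sec:discs} proves Kontsevich's conjecture. Theorem \ref{thm:En} applies to any equivariant prefactorization algebra defined at large scale, with values for instance in complexes, spectra or spaces. It also characterizes the resulting $\E_n$-algebra.

\medskip

The main result is Theorem \ref{thm:moduli}, in Section \ref{sec:moduli}. Over a field of characteristic zero, \emph{the formal neighbourhood $\Def_R$ of any vertex model $R$ in $\cM$ is the formal moduli problem attached to the $\E_n$-algebra $K=C^\bullet(\Lambda,A)$}. That is, for Artinian algebras $S$ with maximal ideal $\m$ there is a natural equivalence of $\E_n$-groups
\[
\Omega^n\Def_R(S)\simeq 1+K\otimes\m .
\]
No positivity, invertibility or genericity of $R$ is assumed. The closest constructions we know are Wagoner's space of strong shift equivalences \cite{Wa}, which is a one-dimensional relative of $\cM$, and the differential graded Lie algebra that Kapustin--Sopenko \cite{KS} attach to a quantum spin system.

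\medskip

Section \ref{sec:TT} uses the product of $K$ to prove a version, for arbitrary vertex models in $2d$, of the Smirnov--Zamolodchikov principle \cite{SZ} that deformations of $T\bar T$ type preserve commuting currents. All deformations in this paper are formal. The number of states may grow with the order, and we make no claim about convergence.

\medskip

Appendix \ref{app:sharp} shows that $\E_n$ cannot be improved to $\E_{n+1}$. Appendix \ref{app:Kan} contains a lemma on Kan extensions of algebras. We use $\infty$-categories and $\infty$-operads as in \cite{HA}.

\section{Little discs from translations}\label{sec:discs}

Fix $n\geq1$ and $\Lambda=\Z^n$. A \emph{box} is a product of $n$ non-empty bounded open intervals. It is \emph{integral} if their endpoints are integers. We take the little cubes operad as our model of $\E_n$. Let $\cV$ be a presentably symmetric monoidal $\infty$-category in which filtered colimits commute with finite limits.

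\begin{defn}
The colours of the operad $\D$ are the non-empty bounded subsets of $\R^n$. An operation $(U_1,\dots,U_l)\to V$, with $l\geq0$, is a tuple $(\lambda_1,\dots,\lambda_l)\in\Lambda^l$ such that the $U_i+\lambda_i$ are pairwise disjoint subsets of $V$. An \emph{equivariant prefactorization algebra} is a $\D$-algebra $F$ in $\cV$. Its object of \emph{local observables} is the colimit over inclusions $A(F)=\colim_UF(U)$, with its action of $\Lambda$.
\end{defn}

This covers algebras that are only given at large scale. Consider a $\Lambda$-stable family of colours such that every bounded set lies in one of them, for example the large discs of \cite{CC}, or the integral boxes. An algebra over the corresponding full suboperad extends to $\D$ by operadic left Kan extension \cite[\S3.1.3]{HA}. The values on the family do not change, because the colimits computing them have terminal objects. Hence $A$ does not change either.

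In particular, rescaling defines a morphism $\gamma$ from the full suboperad of boxes to $\E_n$, and every $\E_n$-algebra $K$ gives a $\D$-algebra $\gamma^*K$. Since $\E_n(1)$ is contractible, $A(\gamma^*K)$ is $K$ with the trivial action.

\begin{thm}\label{thm:En}
To every $\D$-algebra $F$ in $\cV$ one can functorially attach an $\E_n$-algebra $K(F)$ and morphisms of $\D$-algebras
\begin{equation}\label{eq:span}
\gamma^*K(F)\longleftarrow\widetilde F\longrightarrow F
\end{equation}
with the following properties:
\begin{itemize}
\item[(i)] the left arrow induces an equivalence on local observables;
\item[(ii)] the resulting equivariant map $K(F)\to A(F)$ induces an equivalence $K(F)\simeq A(F)^{h\Lambda}$.
\end{itemize}
Any $\E_n$-algebra admitting a diagram with these properties is equivalent to $K(F)$.
\end{thm}

We first pass from integer to real translations by a right Kan extension, and then allow rescalings by a left Kan extension. The point is that the first step respects products. This rests on the topology of configurations of hard boxes.

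\subsection{Configurations of hard boxes}

Consider three topological categories, symmetric monoidal under disjoint union,
\[
\cC\xrightarrow{\ \pi\ }\cE\xrightarrow{\ \rho\ }\cE' .
\]
Their objects are the formal finite disjoint unions of integral boxes, and their morphisms are embeddings. On each component, a morphism is a translation by an element of $\Lambda$ in $\cC$, a translation by an element of $\R^n$ in $\cE$, and a rectilinear map in $\cE'$. So $\cC$ is the symmetric monoidal envelope of the suboperad of $\D$ on integral boxes, and $\cE'$ is equivalent to the envelope of $\E_n$. The middle category is a cubical analogue of the operad coloured by radii in \cite{CG,ES}.

A \emph{cell} of a euclidean space is a product of integer points and open unit intervals with integer endpoints. If $Q$ is an integral box and $\sigma$ is a cell of $\R^n$, then $Q+\sigma$ is an integral box.

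The next lemma is due to Alpert--Bauer--Kahle--MacPherson--Spendlove \cite{ABKMS} for unit squares in a rectangle. We adapt their radial retraction.

\begin{lem}\label{lem:hard}
Let $Q_1,\dots,Q_l$ be integral boxes, and let $W\subset\R^n$ be a finite disjoint union of integral boxes. The space $Y=\cE(Q_1\sqcup\dots\sqcup Q_l,W)\subset(\R^n)^l$ deformation retracts onto the union $Y_0$ of the cells contained in it.
\end{lem}

\begin{proof}
The space $Y$ is compact, so $Y_0$ is a finite subcomplex. We may assume that $Q_i=\prod_a(0,\ell_i^a)$. A point $(v_1,\dots,v_l)$ lies in $Y$ if and only if $Q_i+v_i\subset W$ for all $i$ and, for each pair $i\ne j$, at least one of the inequalities
\[
v_i^a-v_j^a\geq\ell_j^a,\qquad v_j^a-v_i^a\geq\ell_i^a\qquad(1\leq a\leq n)
\]
holds. Let $\sigma$ be a cell that meets $Y$ and is not contained in it. The conditions $Q_i+v_i\subset W$ hold on all of $\sigma$.

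Choose a strictly decreasing function $f\colon\Z\to(0,1)$. Let $u\in\sigma$ be the point whose non-integer coordinates all have the form $m+f(m)$ with $m\in\Z$. Suppose that $v_i^a-v_j^a\geq\ell_j^a$ holds at some points of $\sigma$ and fails at others. Then both coordinates are non-integers on $\sigma$, and their integer parts differ by exactly $\ell_j^a>0$. So the inequality fails at $u$.

Thus $u$ violates every inequality that fails somewhere on $\sigma$. It follows that $u\notin Y$. It also follows that an inequality satisfied by $v\in\sigma$ remains true when $v$ moves radially away from $u$ within $\sigma$. Radial projection from $u$ therefore deformation retracts $Y\cap\overline\sigma$ onto $Y\cap\partial\sigma$. Apply this to all such cells, in order of decreasing dimension.
\end{proof}

\begin{prop}\label{prop:Day}
For integral boxes $Q_1,\dots,Q_l$ with $l\geq0$, and for $W\in\cC$, the map
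\[
\hocolim_{U_1\sqcup\dots\sqcup U_l\to W\text{ in }\cC}\ \prod_i\cE(Q_i,U_i)\longrightarrow\cE(Q_1\sqcup\dots\sqcup Q_l,W)
\]
is a weak homotopy equivalence.
\end{prop}

\begin{proof}
For $l=0$ both sides are points. In general, realize $W$ as a subset of $\R^n$. The indexing category is equivalent to the finite poset of tuples of pairwise disjoint subsets $U_i\subset W$, each a disjoint union of integral boxes. Every $\prod_i\cE(Q_i,U_i)$ is a subcomplex of $Y_0$.

A cell $\sigma_1\times\dots\times\sigma_l$ lies in $Y_0$ exactly when the boxes $Q_i+\sigma_i$ are disjoint and contained in $W$. In that case $(Q_i+\sigma_i)_i$ is the least tuple whose subcomplex contains the cell. Hence the homotopy colimit is $Y_0$, by induction on skeleta. We conclude by Lemma \ref{lem:hard}.
\end{proof}

\subsection{Two Kan extensions}

Write $\square_N=(-N,N)^n$. We denote left Kan extension along $\rho$ by $\rho_!$, and right Kan extension along $\pi$ by $\pi_*$. The first lemma uses the inflation argument of \cite{CC}.

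\begin{lem}\label{lem:left}
For every functor $G\colon\cE\to\cV$, the unit induces an equivalence
\[
\colim_NG(\square_N)\longrightarrow\colim_N(\rho_!G)(\square_N)\simeq(\rho_!G)(\square_1).
\]
\end{lem}

\begin{proof}
Both sides commute with colimits in $G$ and with tensoring by objects of $\cV$. So it suffices to treat the space-valued functor $G=\cE(W,-)$, for which $\rho_!G=\cE'(W,-)$. Let $l$ be the number of components of $W$. Taking centres identifies the target with $\Conf_l(\R^n)$ up to homotopy, and the source with the subspace of those configurations for which the boxes of $W$, placed at these centres, are disjoint. This subspace is stable under dilations of ratio at least $1$, and a large dilation moves any compact subset of $\Conf_l(\R^n)$ into it. Its inclusion is therefore a weak homotopy equivalence.
\end{proof}

\begin{lem}\label{lem:right}
For $F\colon\cC\to\cV$ there is a natural equivalence $\colim_N(\pi_*F)(\square_N)\simeq A(F)^{h\Lambda}$.
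\end{lem}

\begin{proof}
Let $\mathcal T$ be the category whose objects are the cells of $\R^n$, a morphism $\sigma\to\sigma'$ being an element $\lambda\in\Lambda$ with $\sigma+\lambda\subset\overline{\sigma'}$. It is the quotient of the face poset of $\R^n$ by a free action of $\Lambda$. So its classifying space is $\mathrm B\Lambda$, and its skeleton has a finite nerve.

For integral boxes $Q$ and $D$, the space $\cE(Q,D)$ is empty or a product of closed intervals. Hence $(\pi_*F)(Q)$ is the limit of $F$ over the ordinary category of pairs $(U,D)$, where $U\in\cC$ and $D$ is a component of $U$ with $\cE(Q,D)\neq\varnothing$. The functor $\sigma\mapsto Q+\sigma$ from $\mathcal T$ to this category is initial, since its comma category over $(U,D)$ is equivalent to the face poset of $\cE(Q,D)$. Therefore
\[
(\pi_*F)(Q)\simeq\lim_{\sigma\in\mathcal T}F(Q+\sigma).
\]
For $Q\subset Q'$ the structure map is induced by the inclusions $Q+\sigma\subset Q'+\sigma$. The limit is finite, so it commutes with the colimit over $Q=\square_N$. Finally, the functor $\sigma\mapsto\colim_NF(\square_N+\sigma)$ is pulled back from the local system $A(F)$ on $\mathrm B\Lambda$, so its limit is $A(F)^{h\Lambda}$.
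\end{proof}

\subsection{Proof of Theorem \ref{thm:En}}

Restrict $F$ to integral boxes and view it as a symmetric monoidal functor $\cC\to\cV$. By Proposition \ref{prop:Day} and Lemma \ref{lem:Kan}, the functors $G=\pi_*F$ and $\rho_!G$ are lax symmetric monoidal, and the unit and counit
\[
\pi^*\rho^*\rho_!G\longleftarrow\pi^*G\longrightarrow F
\]
are monoidal transformations. The object $\square_1$ is an $\E_n$-algebra in $\cE'$, so $K(F):=(\rho_!G)(\square_1)$ is an $\E_n$-algebra in $\cV$. On the operad of integral boxes, the left-hand term is $\gamma^*K(F)$. Let $\widetilde F$ be the operadic left Kan extension of the middle term to $\D$. Adjunction gives \eqref{eq:span}, and (i) is Lemma \ref{lem:left}.

For any functor $G'\colon\cE\to\cV$, the unit $G'\to\pi_*\pi^*G'$ and Lemma \ref{lem:right} give a natural map
\[
u_{G'}\colon\colim_NG'(\square_N)\longrightarrow A(\pi^*G')^{h\Lambda}.
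\]
If $G'$ is pulled back from $\cE'$, it is constant on the full subcategory of boxes, and $u_{G'}$ is the diagonal map. By naturality along $G\to\rho^*\rho_!G$, the map in (ii) is identified with $u_G$ followed by $A(\pi^*G)^{h\Lambda}\to A(F)^{h\Lambda}$. By the triangle identity, this composite is the equivalence of Lemma \ref{lem:right}. This proves (ii).

Finally, let $\gamma^*K'\leftarrow F'\to F$ satisfy (i) and (ii). View $K'$ as a symmetric monoidal functor on $\cE'$. The counit $\rho_!\rho^*K'\to K'$ is an equivalence on boxes by Lemma \ref{lem:left}, so the unit of $\pi^*\dashv\pi_*$ gives a map of $\E_n$-algebras $K'\to K(\gamma^*K')$. In
\[
K'\longrightarrow K(\gamma^*K')\longleftarrow K(F')\longrightarrow K(F)
\]
the middle arrow is an equivalence by (i), and the composite is an equivalence by (ii). \qed

\subsection{Vertex models}\label{sub:vertex}

Let $k$ be a commutative ring. Elements of $\Lambda$ are called \emph{sites}, and an \emph{edge} joins $x$ to $x+e_i$. For a finite set $U\subset\Lambda$, let $\partial U$ be the set of edges with exactly one end in $U$. In order to treat all models at once, we label states by natural numbers and put
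\[
F(U)=\{\text{finitely supported functions }\N^{\partial U}\to k\}.
\]
For disjoint $U$ and $U'$, summation over the states of their common edges defines a commutative and associative product $F(U)\otimes F(U')\to F(U\cup U')$.

\begin{defn}
A \emph{vertex model} over a commutative $k$-algebra $S$ is an element $R\in F(\{0\})\otimes S$. We write $R_x$ for its translate to $x$, and $Z_U=\prod_{x\in U}R_x$ for the \emph{state sum} over $U$.
\end{defn}

A vertex model $R$ over $k$ defines a $\D$-algebra $F_R(U)=F(U\cap\Lambda)$. For disjoint subsets $U_i$ of a finite set $V\subset\Lambda$, its product is
\begin{equation}\label{eq:mu}
\mu_V(f_1,\dots,f_l)=f_1\cdots f_l\cdot Z_{V\setminus\bigcup_iU_i},\qquad f_i\in F(U_i).
\end{equation}
One may replace $\N$ by finite sets of states containing those used by $R$. This does not change $A=A(F_R)$, because $F(U)\to F(V)$ lands in the smaller space as soon as $V$ contains all neighbours of $U$.

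\begin{cor}[Kontsevich's conjecture]
For every vertex model over $k$, the complex $C^\bullet(\Lambda,A)\simeq K(F_R)$ is an $\E_n$-algebra.
\end{cor}

\begin{rem}\label{rem:cup}
The product on cohomology is the cup product with the two factors moved far apart. Indeed, this operation is natural for morphisms of $\D$-algebras, so it can be transported along \eqref{eq:span}. For $n=2$, the product of two $1$-cocycles $j=(j_1,j_2)$ and $j'=(j'_1,j'_2)$ is the class in $A_\Lambda$ of
\[
\mu(j_1,\tau_{\lambda+e_1}j'_2)-\mu(j_2,\tau_{\lambda+e_2}j'_1),\qquad|\lambda|\gg0 .
\]
\end{rem}

\section{Moduli of vertex models}\label{sec:moduli}

From now on $k$ is a field of characteristic zero. We write $B(x,r)$ for closed balls in the sup norm. A \emph{$p$-colouring} is a map $c\colon\Lambda\to[p]=\{0,\dots,p\}$. A function of $c$ is \emph{local} if it depends on the colours of only finitely many sites.

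\begin{defn}\label{def:M}
Let $S$ be a commutative $k$-algebra. A $p$-simplex of the \emph{moduli space of vertex models} $\cM(S)$ is a translation equivariant family $R_x(c)\in F(\{x\})\otimes S$, indexed by sites $x$ and $p$-colourings $c$, such that for some $r$:
\begin{itemize}
\item $R_x(c)$ depends only on the colours in $B(x,r)$;
\item the state sum $Z_{B(x,r)}(c)=\prod_{y\in B(x,r)}R_y(c)$ does not depend on $c(x)$.
\end{itemize}
A map $[q]\to[p]$ acts by composition with colourings.
\end{defn}

The vertices of $\cM(S)$ are the vertex models over $S$. In a simplex, $Z_U(c)$ is independent of $c(x)$ whenever $U\supset B(x,r)$. By recolouring one site at a time, we see that models in the same component have the same partition function on all large tori.

\begin{exs}\label{ex:edges}
(a) View $R$ as a matrix in the states of the two edges of direction $e_1$, and let $g$ be an invertible matrix. Then $R_x(c)=g^{c(x-e_1)}Rg^{-c(x)}$ is a path from $R$ to $gRg^{-1}$.

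(b) Let $n=1$, and let $a,b$ be rectangular matrices. Put $R_x(c)=ab,\ a,\ bab,\ ba$ when $(c(x-1),c(x))=(0,0),\ (0,1),\ (1,0),\ (1,1)$ respectively. This is a path from $ab$ to $ba$.
\end{exs}

\paragraph{Formal moduli problems.}
An \emph{Artinian algebra} is a finite dimensional, non-positively graded commutative dg algebra $S=k\oplus\m$, with $\m$ a nilpotent dg ideal. A \emph{small extension} is a surjection $S'\to S$ whose kernel is annihilated by $\m'$. A \emph{formal moduli problem} is a functor from Artinian algebras to spaces which sends $k$ to a point, small extensions with acyclic kernel to equivalences, and pullbacks of small extensions to homotopy pullbacks. We use two standard facts.
\begin{itemize}
\item Formal moduli problems $X$ are equivalent to dg Lie algebras $\mathfrak g$, with $X(k\oplus k[j])\simeq\Omega^\infty\mathfrak g[j+1]$; see Pridham \cite{Pr} and Lurie \cite{DAG}. In particular, equivalences are detected on $k\oplus k[j]$ for large $j$.
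\item The functor $\Omega^n$ is an equivalence from formal moduli problems to $\E_n$-groups in formal moduli problems. This follows by iteration from \cite[Ch.~6, \S1.6]{GR}.
\end{itemize}
For an $\E_n$-algebra $K$ over $k$, let $G_K(S)$ be the fibre over $1$ of $\Omega^\infty(K\otimes S)\to\Omega^\infty K$. This is the multiplicative $\E_n$-group $1+K\otimes\m$. The formal moduli problem \emph{attached to} $K$ is the unique one whose $n$-fold loop space is $G_K$. Its Lie algebra has underlying complex $K[n-1]$. This description of the Lie algebra of an $\E_n$-algebra is the one used by Francis \cite{Fr}.

Let $\Omega_q$ denote the polynomial forms on the $q$-simplex. The functor $C\mapsto Z^0(C\otimes\Omega_\bullet)$ is a lax symmetric monoidal model for $\Omega^\infty$, and it is exact on non-positively graded complexes. We extend $\cM$ to Artinian algebras by taking the diagonal of $q\mapsto\cM\big(Z^0(S\otimes\Omega_q)\big)$. This changes nothing if $S$ is an ordinary algebra. For a vertex model $R$ over $k$, let
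\[
\Def_R(S)=\text{homotopy fibre of }\cM(S)\to\cM(k)\text{ over }R.
\]

\begin{thm}\label{thm:moduli}
For every vertex model $R$ over $k$, the functor $\Def_R$ is a formal moduli problem. It is the one attached to the $\E_n$-algebra $K=K(F_R)\simeq C^\bullet(\Lambda,A)$: there is a natural equivalence of $\E_n$-groups $G_K\simeq\Omega^n\Def_R$.
\end{thm}

In particular $\pi_i\Def_R(k[\epsilon]/\epsilon^2)\cong H^{n-i}(\Lambda,A)$. The proof will show that the class of $R+\epsilon\xi$ is the image of $\xi$ in $A_\Lambda=H^n(\Lambda,A)$.

We compare both sides with a space of hard-core polymer gases. In such a gas, overlapping perturbations are forbidden from occurring together, so it makes sense for any prefactorization algebra.

\subsection{Polymer gases}

In this subsection the ambient space is either $\R^n$ or $\Lambda$, and all subsets and balls are taken in it. A \emph{polymer} in $\R^n$ is any non-empty bounded set. A \emph{polymer} in $\Lambda$ is a product of non-empty finite intervals. In both cases $\Lambda$ acts freely on polymers.

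A \emph{system} $J$ is an equivariant prefactorization algebra in vector spaces without units. So it has associative and symmetric operations $\mu_V\colon J(U_1)\otimes\dots\otimes J(U_l)\to J(V)$ for $l\geq1$ and disjoint $U_i\subset V$. We need to let these depend on a colouring.

\begin{defn}
A \emph{$p$-family} consists of spaces $J(U)$ with translation isomorphisms and, for each $p$-colouring $c$, of operations $\mu^c_V$ as above. Translations carry $\mu^c$ to $\mu^{\tau_\lambda c}$, and for some $r$ the following holds:
\begin{itemize}
\item[$(*)$] $\mu^c_V$ depends only on the colours of those sites $x$ for which $B(x,r)$ meets both $V\setminus\bigcup_iU_i$ and its complement.
\end{itemize}
A \emph{central extension} is a surjective morphism of $p$-families $J'\to J$ such that every operation with $l\geq2$ vanishes when one argument is in the kernel.
\end{defn}

A system is a constant $p$-family for every $p$. If $\m$ is a non-unital commutative algebra, a $p$-simplex of $\cM(k)$ makes $F\otimes\m$ into a $p$-family by formula \eqref{eq:mu}. Condition $(*)$ follows from the two conditions in Definition \ref{def:M}.

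\begin{defn}
A \emph{weight} in a $p$-family $J$ is an equivariant family of local functions $c\mapsto w_X(c)\in J(X)$, indexed by polymers, which vanishes outside finitely many orbits of polymers. Put
\[
z_V(c)=\sum\mu^c_V\big(w_{X_1}(c),\dots,w_{X_l}(c)\big),
\]
where the sum is over non-empty sets of pairwise disjoint polymers contained in $V$. The weight is \emph{flat} if, for some $r$, the element $z_V(c)$ is independent of $c(x)$ whenever $B(x,r)\subset V$. For a system $J$, let $P(J)$ be the simplicial set whose $p$-simplices are the flat weights.
\end{defn}

Fix a colour $o\in[p]$, and denote the constant colouring by $o$ too. A colouring is \emph{finite} if it differs from $o$ at finitely many sites. The next lemma is the main technical step. Its telescoping sum is borrowed from the construction of potentials for Gibbs fields \cite{Koz}.

\begin{lem}\label{lem:lift}
Let $J'\to J$ be a central extension of $p$-families with kernel $I$. Let $w$ be a weight in $J'$ whose image in $J$ is flat.
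\begin{itemize}
\item[(a)] Suppose that for each finite $c$ we have $z_V(c)=z_V(o)$ for all sufficiently large $V$. Then $w$ is flat.
\item[(b)] There is a weight $L$ in $I$ such that $w-L$ is flat. It can be chosen to vanish on the colourings with values in $C$, for every subset $C\ni o$ such that $w$ is already flat on those colourings.
\end{itemize}
\end{lem}

\begin{proof}
Choose an integer $r$ that works for $(*)$ and for all the flatness assumptions. Take it so large that every polymer $X$ with $w_X\not\equiv0$ has diameter at most $r$, and $w_X$ depends only on colours within distance $r$ of $X$.

We first claim that, if $c$ and $c'$ differ only at $x$ and $V\supset B:=B(x,2r)$, then
\begin{equation}\label{eq:defect}
z_V(c)-z_V(c')=\mu^c_V\big(z_B(c)-z_B(c')\big),\qquad z_B(c)-z_B(c')\in I(B).
\end{equation}
The second assertion is flatness in $J$. For the first, group the terms of $z_V$ according to the polymers $Y_1,\dots,Y_l$ that are not contained in $B$, and let $Y$ be their union. These polymers are at distance more than $r$ from $x$, so their weights are the same for $c$ and $c'$. For $l\geq1$ the group of terms is
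\[
\mu^c_V(w_{Y_1},\dots,w_{Y_l})+\mu^c_V\big(w_{Y_1},\dots,w_{Y_l},z_{B\setminus Y}(c)\big).
\]
We have $B(x,r)\subset B\setminus Y$. So neither operation depends on $c(x)$, by $(*)$, and $z_{B\setminus Y}$ changes by an element of $I$. By centrality the group of terms does not change. For $l=0$ the group is $\mu^c_V(z_B(c))$, and again the operation does not depend on $c(x)$. This proves \eqref{eq:defect}.

(a) Let $c,c'$ differ only at $0$, put $B=B(0,2r)$, and let $\varepsilon=z_B(c)-z_B(c')$. This element depends only on the colours in $B(0,3r)$. Let $c_1,c'_1$ agree with $c,c'$ on that ball and with $o$ elsewhere. By the hypothesis and \eqref{eq:defect}, we have $\mu^{c_1}_{B(0,s)}(\varepsilon)=0$ for some $s\geq2r$. There are finitely many pairs $(c_1,c_1')$, so one $s$ works for all of them.

Let $\tilde c$ agree with $c_1$ on $B(0,s+r)$ and with $c$ elsewhere. It differs from $c$ only at sites $x$ with $3r<|x|\leq s+r$. For $V\supset B(0,s+2r)$, two applications of $(*)$ give
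\[
\mu^c_V(\varepsilon)=\mu^{\tilde c}_V(\varepsilon)=\mu^{\tilde c}_V\big(\mu^{c_1}_{B(0,s)}(\varepsilon)\big)=0.
\]
By \eqref{eq:defect} and equivariance, $w$ is flat.

(b) Order $\Lambda$ lexicographically. Let $c^{\leq y}$ agree with $c$ on the sites $\leq y$ and with $o$ elsewhere, and define $c^{<y}$ similarly. Let $c_y$ agree with $c^{\leq y}$ on $B(y,3r)$ and with $c$ elsewhere. Put
\[
\delta_y(c)=z_{B(y,2r)}(c^{\leq y})-z_{B(y,2r)}(c^{<y}),\qquad
L_{B(y,4r)}(c)=\mu^{c_y}_{B(y,4r)}\big(\delta_y(c)\big),
\]
and let $L$ vanish on all other polymers. This is a weight in $I$. It has the stated vanishing property, because $c^{\leq y}$ and $c^{<y}$ take values in $C$ if $c$ does.

Note that $\delta_y(c)=0$ if $c(y)=o$. For finite $c$ and large $V$, two applications of $(*)$ and then \eqref{eq:defect} give
\[
\mu^c_V\big(L_{B(y,4r)}(c)\big)=\mu^{c_y}_V\big(\delta_y(c)\big)=\mu^{c^{\leq y}}_V\big(\delta_y(c)\big)=z_V(c^{\leq y})-z_V(c^{<y}).
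\]
The sum over $y$ is $z_V(c)-z_V(o)$. By centrality, replacing $w$ by $w-L$ subtracts exactly this sum from $z_V(c)$. So $w-L$ is flat by (a).
\end{proof}

In the situation of a central extension of systems, the simplicial vector space $P(I)$ acts freely on $P(J')$ by addition, and its orbits are the non-empty fibres of $P(J')\to P(J)$. Every weight in $J$ lifts to a weight in $J'$, so Lemma \ref{lem:lift} shows that all fibres are non-empty. This gives:

\begin{cor}\label{cor:principal}
For a central extension of systems with kernel $I$, the map $P(J')\to P(J)$ is a principal $P(I)$-fibration.
\end{cor}

We now compute $P(I)$. Let $\cO_p$ be the algebra of local functions from $p$-colourings to $k$, and put $\overline\cO_p=\cO_p/k$. For a surjection $\Phi\to N$ of $k[\Lambda]$-modules with $\Phi$ free, define
\[
P(\Phi\to N)=\ker\Big((\Phi\otimes\cO_\bullet)_\Lambda\longrightarrow(N\otimes\overline\cO_\bullet)_\Lambda\Big).
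\]
We identify simplicial vector spaces with non-positively graded complexes.

\begin{lem}\label{lem:linear}
\begin{itemize}
\item[(a)] There is a natural equivalence $P(\Phi\to N)\simeq N_{h\Lambda}$. If $N$ is free, it is the map to $N_\Lambda\subset(N\otimes\cO_\bullet)_\Lambda$ induced by $\Phi\to N$.
\item[(b)] Let $I$ be a system whose operations with $l\geq2$ vanish. Then $P(I)=P\big(\bigoplus_XI(X)\to A(I)\big)$, the sum being over polymers. Hence $P(I)\simeq A(I)_{h\Lambda}$.
\end{itemize}
\end{lem}

\begin{proof}
For a finite colouring $b$, let $m_b(c)$ be $1$ if $c$ agrees with $b$ wherever $b\neq o$, and $0$ otherwise. The $m_b$ form a basis of $\cO_p$, with $m_o=1$, and $\Lambda$ permutes the others freely. So $\overline\cO_p$ is a free $k[\Lambda]$-module. Moreover $\cO_\bullet$ is acyclic. Indeed it is a simplicial ring in which the $1$-simplex $c\mapsto c(0)$ joins $0$ to $1$.

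(a) The map defining $P(\Phi\to N)$ is surjective, and both coinvariants are taken of free modules. So $P(\Phi\to N)$ is the fibre of $(\Phi\otimes\cO_\bullet)_{h\Lambda}\to(N\otimes\overline\cO_\bullet)_{h\Lambda}$. It maps to the fibre of $(N\otimes\cO_\bullet)_{h\Lambda}\to(N\otimes\overline\cO_\bullet)_{h\Lambda}$, which is $N_{h\Lambda}$. This map is an equivalence since $\cO_\bullet$ is acyclic, and it has the stated form when $N$ is free.

(b) Summing over translates identifies $(\bigoplus_XI(X)\otimes\cO_p)_\Lambda$ with the space of weights. In the same way, the image of a weight $w$ in $(A(I)\otimes\overline\cO_p)_\Lambda$ is an equivariant family $(a_b)_{b\neq o}$ in $A(I)$. For finite $c$ and large $V$, the class of $z_V(c)-z_V(o)$ in $A(I)$ is $\sum_ba_bm_b(c)$. By Lemma \ref{lem:lift}(a) with $J=0$, the weight is flat if and only if all these classes vanish. By induction on the number of sites where $b\neq o$, this means that all the $a_b$ vanish.
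\end{proof}

For a strict $\D$-algebra $H$ in complexes and an Artinian algebra $S$, we have a simplicial system $J(H,S)=Z^0(H\otimes\m\otimes\Omega_\bullet)$ on $\R^n$. Let $\PP(H,S)$ be the diagonal of the bisimplicial set $P(J(H,S))$.

\begin{prop}\label{prop:invariance}
If $H\to H'$ induces a quasi-isomorphism $A(H)\to A(H')$, then $\PP(H,S)\to\PP(H',S)$ is a weak equivalence.
\end{prop}

\begin{proof}
The $J^i=Z^0(H\otimes\m^i\otimes\Omega_\bullet)$ form a finite filtration of $J^1=J(H,S)$, and each $J^1/J^{i+1}\to J^1/J^i$ is a central extension. By Corollary \ref{cor:principal} and Lemma \ref{lem:linear}, $\PP(H,S)$ is a finite tower of principal fibrations with groups $\big(A(J^i)/A(J^{i+1})\big)_{h\Lambda}$. Now $A(J^i)=Z^0(A(H)\otimes\m^i\otimes\Omega_\bullet)$, so $H\to H'$ induces an equivalence on each of these groups.
\end{proof}

\subsection{Polymer gases as vertex models}

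Let $S=k\oplus\m$ be an ordinary commutative algebra with $\m$ a nilpotent ideal, possibly of infinite dimension. The ambient space is now $\Lambda$. Define a simplicial set $\cM^+(S)$ whose $p$-simplices are pairs $(R,w)$, where $R\in\cM(k)_p$ and $w$ is a flat weight in the corresponding $p$-family $F\otimes\m$. For local equivariant $R$ and $w$, the two flatness conditions together say that the \emph{total state sum}
\[
\widehat Z_U(c)=Z_U(c)+z_U(c)\in F(U)\otimes S
\]
is independent of $c(x)$ when $U$ contains a ball of some fixed radius around $x$. We identify $\cM(S)$ with the simplicial subset on which only singletons have non-zero weight, the Boltzmann weight at $x$ being $R_x+w_{\{x\}}$.

\begin{prop}\label{prop:Kan}
The projection $\cM^+(S)\to\cM(k)$ is a Kan fibration.
\end{prop}

\begin{proof}
Filtering by powers of $\m$, it suffices to treat $\cM^+(S')\to\cM^+(S)$ for a surjection whose kernel is annihilated by $\m'$. Let $(R,\bar w)$ be a $p$-simplex of the target, with a lift over the horn at the vertex $o$. So for each $i\neq o$ we have a flat lift $w^i$ of $\bar w$ on the colourings that omit $i$, and these lifts agree on overlaps.

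For one polymer $X$ in each orbit, choose a finite set of sites that determines $\bar w_X$ and all the $w^i_X$. On a colouring of this finite set that omits some $i\neq o$, put $w_X=w^i_X$. This does not depend on $i$, as one sees by extending the colouring by $o$. On the remaining colourings choose any lift of $\bar w_X$, lifting $0$ to $0$. Extend equivariantly. Lemma \ref{lem:lift}(b) corrects $w$ to a flat lift without changing it on the horn.
\end{proof}

\begin{prop}\label{prop:realize}
The inclusion $\cM(S)\subset\cM^+(S)$ is a weak equivalence.
\end{prop}

\begin{proof}
It suffices to deform any finite simplicial subset $\mathcal N\subset\cM^+(S)$ into $\cM(S)$, by a homotopy that is constant on $\mathcal N\cap\cM(S)$. We encode polymers by new states on their inner edges.

Only a finite set $\Sigma\subset\N$ of states occurs in the simplices of $\mathcal N$. Call a polymer \emph{large} if it has at least two sites, and let $x_X$ be its least site. A \emph{type} is a pair $t=(X,\beta)$, with $X$ large and $\beta\in\Sigma^{\partial X}$. To each $\Lambda$-orbit of pairs $(t,e)$, where $e$ is an edge with both ends in $X$, assign its own state $s(t,e)\notin\Sigma$. As $\Lambda$ acts freely on edges, $e$ and $s(t,e)$ together determine $t$. For $y\in X$, let $\chi_{t,y}\in F(\{y\})$ be the indicator function of the configuration with state $\beta(e)$ on the edges $e\in\partial X$ and state $s(t,e)$ on the other edges at $y$. Then $\prod_{y\in X}\chi_{t,y}$ is the indicator function of $\beta$.

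Let $(R,w)\in\mathcal N_p$, and let $\theta\colon[p]\to[1]$ be a $p$-simplex of $\Delta^1$. Say that a large polymer $X$ is \emph{switched} in $c$ if $\theta(c(x_X))=1$. If $X$ is switched and $w_X(c)(\beta)\neq0$, put
\[
\kappa_{t,x_X}(c)=w_X(c)(\beta),\qquad\kappa_{t,y}(c)=1\quad\text{for }y\in X\setminus\{x_X\}.
\]
Otherwise put $\kappa_{t,y}(c)=0$. Define $(R',w')$ by setting the weights of switched polymers to zero, keeping those of the other large polymers, and decomposing
\[
R'_y+w'_{\{y\}}=R_y+w_{\{y\}}+\sum_{t}\kappa_{t,y}\,\chi_{t,y}
\]
along $S=k\oplus\m$. This construction is local, equivariant and compatible with simplicial operators. It changes nothing if $\theta=0$ or if $(R,w)\in\cM(S)$. It leaves no large polymer if $\theta=1$. So it is the required homotopy, once we know that $(R',w')$ is a simplex of $\cM^+(S)$.

Fix a finite set $U$ and boundary states $\eta\in\N^{\partial U}$, and expand the total state sum $\widehat Z'_U(c)(\eta)$. Say that a site $y$ has type $t=(X,\beta)$ in a given term if it contributes $\kappa_{t,y}\chi_{t,y}$. In a non-zero term, every neighbour of such a site in $X\cap U$ also has type $t$, since nothing else is supported on the new state of their common edge. So the sites of type $t$ form a union of connected components of $X\cap U$. There are two cases.
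\begin{itemize}
\item If $X\subset U$, this union is empty or all of $X$. In the latter case, summing over $\beta$ restores the weight $w_X(c)$ that was removed.
\item If $X\not\subset U$, every component of $X\cap U$ touches an edge $e\in\partial U$ with both ends in $X$. The component has type $t$ exactly when $\eta(e)=s(t,e)$.
\end{itemize}
Thus $\eta$ alone determines the set $Y$ of sites with a type of the second kind, their types $t(y)$, and the states on their edges. Consequently $\widehat Z'_U(c)(\eta)$ either vanishes for all $c$, or equals
\[
\widehat Z_{U\setminus Y}(c)(\eta')\prod_{y\in Y}\kappa_{t(y),y}(c),
\]
with $Y$ and $\eta'$ independent of $c$. The polymers of $w$ have bounded diameter, so in the second case $Y$ lies within a uniformly bounded distance of the complement of $U$. Neither factor depends on $c(x)$ when $x$ is far enough from that complement.
\end{proof}

\begin{cor}\label{cor:Def}
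There is a natural equivalence $\Def_R(S)\simeq\PP(F_R,S)$, and $\Def_R$ is a formal moduli problem.
\end{cor}

\begin{proof}
Put $\m_q=Z^0(\m\otimes\Omega_q)$, so that $J(F_R,S)_q=F_R\otimes\m_q$. By Propositions \ref{prop:Kan} and \ref{prop:realize}, the homotopy fibre of $\cM(k\oplus\m_q)\to\cM(k)$ over $R$ is naturally equivalent to $P(F_R\otimes\m_q)$, formed with polymers in $\Lambda$. Its inclusion into the space formed with polymers in $\R^n$ is an equivalence, by Corollary \ref{cor:principal} and Lemma \ref{lem:linear} applied to the filtration by powers of $\m_q$. The base $\cM(k)$ does not depend on $q$, so homotopy fibres commute with realization in $q$. This gives the first assertion.

A small extension with kernel $I$ gives a central extension of systems in each degree $q$, by exactness of $Z^0(-\otimes\Omega_q)$. So it induces a principal fibration on $\PP(F_R,-)$ with group $A_{h\Lambda}\otimes I$. This is an equivalence if $I$ is acyclic. Finally, $\PP(F_R,-)$ preserves fibre products strictly and sends $k$ to a point.
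\end{proof}

\subsection{Proof of Theorem \ref{thm:moduli}}

In characteristic zero, the $\infty$-category of $\D$-algebras in complexes is the localization of the model category of strict ones \cite{Hi}. So we can represent \eqref{eq:span} by strict morphisms $H\leftarrow\widetilde H\to F_R$, with $H\simeq\gamma^*K$. Proposition \ref{prop:invariance} and Corollary \ref{cor:Def} give a natural pointed map
\begin{equation}\label{eq:toDef}
\PP(H,S)\xleftarrow{\ \sim\ }\PP(\widetilde H,S)\longrightarrow\PP(F_R,S)\simeq\Def_R(S).
\end{equation}

\paragraph{Construction of the comparison map.}
Put $J=J(H,S)$, $T=\R^n/\Lambda$, and let $Y=\mathrm B^nG_K(S)$ be the $(n-1)$-connected delooping. As $D$ ranges over boxes, the simplicial sets $1+J(D)$ form an algebra representing $\gamma^*G_K(S)$. This is the algebra $D\mapsto\Map_c(D,Y)$ of compactly supported maps.

Let $\mathcal B$ be the poset of $\Lambda$-invariant subsets $U\subset\R^n$ that are disjoint unions of finitely many orbits of boxes. Let $\Gamma(U)$ be the simplicial set of equivariant families $z_D\in J(D)$, indexed by the components $D$ of $U$. Multiplying the elements $1+z_D$ makes $\Gamma$ a functor on $\mathcal B$, equivalent to $U\mapsto\Map_c(U/\Lambda,Y)$. We have
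\begin{equation}\label{eq:NAPD}
\hocolim_{U\in\mathcal B}\Gamma(U)\simeq\Map(T,Y).
\end{equation}
Indeed, nonabelian Poincar\'e duality \cite[Theorem 5.5.6.6]{HA} identifies $\Map_c(W,Y)$ with the factorization homology $\int_W\Omega^nY$ for open $W\subset T$. Factorization homology preserves colimits as a functor of the presheaf of framed embeddings of discs in $W$, whose values are the spaces $\Conf_l(W)$. Finally $\hocolim_U\Conf_l(U/\Lambda)\simeq\Conf_l(T)$ by \cite[Theorem A.3.1]{HA}, since the $U$ containing a given configuration form a cofiltered poset.

Let $P_U\subset\PP(H,S)$ consist of the weights that are supported on polymers lying in a component of $U$, and for which $z_D(c)$ is independent of $c$ for every component $D$. Such a weight is automatically flat. Indeed $1+z_V$ is the product of the elements $1+z_{D\cap V}$, and only the components cut by $V$ give factors that depend on $c$. The same formula shows that $P_U\subset P_{U'}$ for $U\subset U'$, and that
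\[
z\colon P_U\longrightarrow\Gamma(U),\qquad w\longmapsto(z_D)_D,
\]
is natural in $U$.

The map $z$ is a homotopy equivalence. A section is given by the weight with $w_D=z_D$ and no other polymers. Choose equivariantly a site $x_D$ for each component $D$. For a simplex $\theta$ of $\Delta^1$, replace the weights inside $D$ by the single weight $w_D=z_D$ whenever $\theta(c(x_D))=1$. This is a homotopy from the identity of $P_U$ to the composite of $z$ with the section.

Using the inclusion of constant maps, we obtain
\begin{equation}\label{eq:fromY}
Y\longrightarrow\Map(T,Y)\simeq\hocolim_U\Gamma(U)\xleftarrow{\ \sim\ }\hocolim_UP_U\longrightarrow\PP(H,S).
\end{equation}
This is natural in $S$, and it is pointed by $U=\varnothing$. Composing with \eqref{eq:toDef} and looping $n$ times gives a natural map of $\E_n$-groups $G_K\to\Omega^n\Def_R$.

\paragraph{The comparison map is an equivalence.}
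Both sides are formal moduli problems, so we may take $S=k\oplus k[j]$ with $j\geq n$. Then $K[j]$ has no cohomology in positive degrees. Since $\m^2=0$, multiplying elements $1+z$ amounts to adding the $z$. So $G_K(S)$ is $\Omega^\infty K[j]$ with its additive structure, and
\[
Y=\Omega^\infty K[j+n],\qquad\Gamma(U)\simeq\Omega^\infty C_\bullet(U/\Lambda;K[j]).
\]
In this situation \eqref{eq:NAPD} is $\Omega^\infty$ of ordinary Poincar\'e duality $C_\bullet(T;K[j])\simeq C^\bullet(T;K[j+n])$.

Let $N_U=\bigoplus_DJ(D)\simeq C_\bullet(U;K[j])$, and let $\Phi_U$ be the sum of the $J(X)$ over the polymers lying in a component of $U$. Both are free over $k[\Lambda]$ in each simplicial degree. By definition $P_U=P(\Phi_U\to N_U)$, and $z$ is the equivalence of Lemma \ref{lem:linear}(a). By naturality in that lemma, the inclusions $P_U\subset\PP(H,S)$ are identified with the maps $(N_U)_{h\Lambda}\to A(J)_{h\Lambda}$. These are the maps $C_\bullet(U/\Lambda;K[j])\to C_\bullet(T;K[j])$ induced by inclusion.

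The composite of \eqref{eq:fromY} and \eqref{eq:toDef} is therefore $\Omega^\infty$ of
\[
K[j+n]\longrightarrow K^{h\Lambda}[j+n]\simeq K_{h\Lambda}[j]\longrightarrow A_{h\Lambda}[j].
\]
Poincar\'e duality is natural in the local system. So this is a shift of the map $K\to A^{h\Lambda}$ of Theorem \ref{thm:En}(ii), followed by Poincar\'e duality for $A$. Both are equivalences. \qed

\section{Application: current--current deformations}\label{sec:TT}

Let $n=2$. By Theorem \ref{thm:moduli}, the space $H^1(\Lambda,A)$ of conserved currents is the Lie algebra of infinitesimal symmetries of $R$, and the product of two currents is a first order deformation. Smirnov--Zamolodchikov \cite{SZ} argued that such deformations preserve the commuting currents of a field theory. For integrable spin chains see \cite{BBL,PJT,MSY}. We prove a statement of this kind for any vertex model, without assuming a Yang--Baxter equation or a Hamiltonian.

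For a complex $W$, let $\widehat W$ be the formal moduli problem $S\mapsto\Omega^\infty(W\otimes\m)$. Its Lie algebra is the abelian one $W[-1]$.

\begin{defn}
Let $\fa$ be a vector space, possibly of infinite dimension, viewed as an abelian Lie algebra. An \emph{action} of $\fa$ on $R$ is a morphism $\widehat{\fa[1]}\to\Def_R$. We write $v\mapsto j_v$ for the induced map $\fa\to H^1(\Lambda,A)$.
\end{defn}

Equivalently, an action is an $L_\infty$-morphism $\fa\to K[1]$. The target has no cohomology below degree $-1$. So a family of commuting currents comes from an action if and only if a single anomaly in $H^3_{\mathrm{Lie}}(\fa,A^\Lambda)$ vanishes. In particular, any two commuting currents come from an action.

\begin{thm}\label{thm:TT}
Every action $a$ of $\fa$ on $R$ extends to a morphism
\[
\widehat{\textstyle\bigwedge^2\fa}\times\widehat{\fa[1]}\longrightarrow\Def_R
\]
whose derivative along the first factor is $v\wedge v'\mapsto j_v\cdot j_{v'}\in A_\Lambda$.
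\end{thm}

\begin{proof}
We view formal moduli problems as functors on the $\infty$-category $\mathsf{Art}$ of Artinian algebras \cite{DAG}. Linear duality $S\mapsto S^*$ extends to a colimit preserving functor $\mathsf{Dist}$ from $\Fun(\mathsf{Art},\mathsf{Spc})$ to complexes. It is symmetric monoidal for the cartesian product on the source, because coproducts in $\mathsf{Art}$ are tensor products. Its right adjoint sends $W$ to $S\mapsto\Omega^\infty(W\otimes S)$. The adjunction passes to $\E_2$-algebras and to commutative algebras.

If $\fa$ has finite dimension, the commutative group $\widehat{\fa[-1]}$ is corepresented by the finite dimensional exterior Hopf algebra on $\fa^*[1]$. Dualizing, and taking a filtered colimit in general, we find
\[
C:=\mathsf{Dist}\big(\widehat{\fa[-1]}\big)\simeq\mathsf{Sym}(\fa[-1])=\bigoplus_i\big(\textstyle\bigwedge^i\fa\big)[-i].
\]
The unit of the adjunction gives a map of commutative groups $u\colon\widehat{\fa[-1]}\to G_C$. By Theorem \ref{thm:moduli}, $\Omega^2a$ is a map of $\E_2$-groups $\widehat{\fa[-1]}\to G_K$. By adjunction it equals $G_\phi\circ u$ for a map of $\E_2$-algebras $\phi\colon C\to K$. On cohomology $\phi(v)=j_v$, hence $\phi(v\wedge v')=j_v\cdot j_{v'}$.

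Since $C$ is commutative, the exponential is a map of commutative groups $\widehat{(\bigwedge^2\fa)[-2]}\to G_C$. Multiply it with $u$ and compose with $G_\phi$. We get a map of $\E_2$-groups
\[
\widehat{(\textstyle\bigwedge^2\fa)[-2]}\times\widehat{\fa[-1]}\longrightarrow G_K\simeq\Omega^2\Def_R
\]
which extends $\Omega^2a$. Its double delooping is the required morphism.
\end{proof}

Evaluating at $t\,v\wedge v'$ gives vertex models $R_t$ over $k[t]/(t^N)$ for all $N$, compatible up to equivalence. Their first order term is the point-split density of Remark \ref{rem:cup}. The second factor in Theorem \ref{thm:TT} says that all of $\fa$ still acts on $R_t$. So every current of the family extends, to every order, to a conserved current of the deformed model, and the extended currents commute.

\appendix

\section{Optimality of the $\E_n$-structure}\label{app:sharp}

\begin{thm}
For every $n\geq1$ there is a vertex model for which $K(F_R)$ does not underlie an $\E_{n+1}$-algebra.
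\end{thm}

\begin{proof}
Take two states on the edges of direction $e_1$ and one state on the others, and let $R$ be the identity matrix. Then $A=\bigotimes_{\Z^{n-1}}M_2(k)$, with $e_1$ acting trivially. It contains $\mathfrak{sl}_2\otimes k[\Z^{n-1}]$ as a direct summand, so $\mathfrak{sl}_2$ injects into $A_\Lambda$. Choose matrices $\xi,\eta$ with $[\xi,\eta]\neq0$.

If $K(F_R)$ underlay an $\E_{n+1}$-algebra, $\Def_R$ would be a loop object by Theorem \ref{thm:moduli}. Its Lie algebra would then be abelian \cite[Ch.~6, \S1.7]{GR}. This would give a natural bijection $\pi_0\Def_R(S)\cong A_\Lambda\otimes\m$ for ordinary Artinian algebras $S$.

Consider the model $R+t\eta+\epsilon[\xi,\eta]$ over $k[t,\epsilon]/(t,\epsilon)^2$. Its class has a non-zero $\epsilon$-component. Map it to $k[s,t]/(s^2,t^2)$ by $\epsilon\mapsto0$ and by $\epsilon\mapsto st$. We find that $R+t\eta$ and $R+t\eta+st[\xi,\eta]$ would have different classes. But they are conjugate under $g=1+s\xi$, so Example \ref{ex:edges}(a) joins them by a path that is constant modulo $\m$.
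\end{proof}

\section{Kan extensions of algebras}\label{app:Kan}

We recall two facts on Day convolution $\circledast$ from \cite[\S2.2.6]{HA} and \cite[\S3]{Ni}. Let $f\colon\cC\to\cE$ be a symmetric monoidal functor between small symmetric monoidal $\infty$-categories. First, $\Fun(\cC,\cV)$ is presentably symmetric monoidal, and its commutative algebras are the lax symmetric monoidal functors. Second, $f_!$ is symmetric monoidal, with lax symmetric monoidal right adjoint $f^*$. We also use that an adjunction whose left adjoint is symmetric monoidal lifts to commutative algebras \cite[\S7.3.2]{HA}.

\begin{lem}\label{lem:Kan}
The adjunction $f_!\dashv f^*$ lifts to lax symmetric monoidal functors. The same holds for $f^*\dashv f_*$ under the following assumption. There is a set of objects generating $\cE$ under tensor products such that, for $Q_1,\dots,Q_l$ in this set, $l\geq0$ and $W\in\cC$, the map
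\[
\colim_{U_1\otimes\dots\otimes U_l\to W}\ \prod_i\cE(Q_i,fU_i)\longrightarrow\cE(Q_1\otimes\dots\otimes Q_l,fW)
\]
is an equivalence.
\end{lem}

\begin{proof}
The first claim follows from the facts above. For the second, it suffices to show that the lax structure on $f^*$ is strong. Write $h_Q=\cE(Q,-)$, so that $h_Q\circledast h_{Q'}\simeq h_{Q\otimes Q'}$. The assumption says that
\[
f^*h_{Q_1}\circledast\dots\circledast f^*h_{Q_l}\longrightarrow f^*(h_{Q_1}\circledast\dots\circledast h_{Q_l})
\]
is an equivalence for generators $Q_i$. The case $l=0$ shows that $f^*$ preserves the unit. By two-out-of-three, $f^*h_Q\circledast f^*h_{Q'}\to f^*(h_Q\circledast h_{Q'})$ is an equivalence for all objects $Q,Q'$. The functors $h_Q\otimes v$, with $v\in\cV$, generate $\Fun(\cE,\cV)$ under colimits. Both $f^*$ and $\circledast$ commute with colimits and with tensoring by $v$, which concludes the proof.
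\end{proof}

\end{document}
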